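\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\call}{\mathscr{L}}
\newcommand{\calm}{\mathscr{M}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of the invariance theorem for submanifolds]{A short proof of the invariance theorem for submanifolds in continuously embedded Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhaskaran and Tappe which characterizes the locally invariant finite dimensional submanifolds of a stochastic partial differential equation with merely continuous coefficients. Both invariance conditions are read off from the maximum principle for one explicit quadratic polynomial. Neither the inverse function theorem nor a comparison of semimartingale decompositions is needed, and It\^{o}'s formula is only used in finite dimension.
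\end{abstract}
\keywords{Stochastic partial differential equation, invariant manifold, maximum principle}
\subjclass[2020]{60H15, 60H10}

\maketitle

\section{Introduction}

A solution of a stochastic partial differential equation (SPDE) which stays on a finite dimensional submanifold can be described by finitely many state variables. This is why invariant submanifolds matter, for instance, in interest rate theory; see \cite{fillnm}. For semilinear equations with differentiable volatilities they were characterized in \cite{Filipovic-inv, Nakayama} by means of the Stratonovich corrected drift. Bhaskaran and Tappe \cite[Thm.~4.3]{BT} (see also \cite{BT-journal, BT-note}) found a characterization which applies to a larger class of equations and only requires continuous coefficients. The purpose of this note is to give a simpler proof of their theorem, in its full generality.

To describe the result, let $G \subset H$ be separable Hilbert spaces with continuous inclusion, let $L : G \to H$ and $A : G \to \ell^2(H)$ be continuous, and consider the SPDE
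\begin{align}\label{SPDE}
\left\{
\begin{array}{rcl}
dY_t & = & L(Y_t) dt + A(Y_t) dW_t
\\ Y_0 & = & y_0.
\end{array}
\right.
\end{align}
Let $\calm \subset G$ be a finite dimensional $C^2$-submanifold of $H$ on which $G$ and $H$ induce the same topology. The theorem says that $\calm$ is locally invariant if and only if, for each local parametrization $\phi$ and each point $y = \phi(x)$, the vectors
\begin{align*}
A^j(y), \quad j \in \bbn, \qquad \text{and} \qquad K := L(y) - \frac{1}{2} \sum_{j=1}^{\infty} D^2 \phi(x) \big( R A^j(y), R A^j(y) \big)
\end{align*}
are tangent to $\calm$ at $y$. Here $R$ is a left inverse of $D\phi(x)$. The complete statement is Theorem \ref{thm-main} below.

The proof of necessity in \cite{BT} follows the method of \cite{Filipovic-inv}. One first constructs a parametrization whose inverse is the restriction of a linear operator, which rests on the inverse function theorem. The solution is sent to the parameter domain, and brought back by a Hilbert space valued It\^{o} formula. This gives a second equation for the same process, and the two equations are compared using the uniqueness of semimartingale decompositions and the quadratic variation in $H$. Finally, the resulting identities are converted into tangency conditions.

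We replace these steps by one inequality. For a vector $h$ normal to $\calm$ at $y$, Taylor's formula provides a quadratic polynomial whose restriction to $\calm$ has a local maximum at $y$. The generator of (\ref{SPDE}) cannot be positive at such a maximum, and for this polynomial that means
\begin{align*}
\la h, K \ra + \sum_{j=1}^{\infty} \la h, A^j(y) \ra^2 \leq \sum_{j=1}^{\infty} |R A^j(y)|^2.
\end{align*}
The right-hand side does not depend on $h$. Rescaling $h$ therefore shows that both terms on the left vanish, and these are the two invariance conditions. For sufficiency we keep the construction of \cite{Filipovic-inv, BT}, which is to solve a stochastic differential equation (SDE) in local coordinates. An explicit formula for $R$ makes the continuity of its coefficients evident, so that no results from the calculus on submanifolds are required here either.

The maximum principle is a classical tool for invariance problems. In the language of \cite{Bardi-Goatin, Bardi-Jensen}, where closed subsets of $\bbr^d$ are treated, our polynomial describes a second order normal to $\calm$, and adding the square of the normal coordinate to a test function is a familiar device in that theory. The maximum principle also appears in \cite{ABI} and, for closed subsets of Hilbert spaces, in \cite{AT}; the characterizations obtained there assume that the volatility or its square is smooth. For submanifolds of $\bbr^d$, the invariance conditions belong to the second order geometry of Schwartz and Meyer; see \cite{Emery, ABF, Nguyen-Sommer}. Our contribution is the observation that a single test function yields the whole necessity part in the setting of \cite{BT}.

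Sections \ref{sec-SPDE} and \ref{sec-manifolds} fix the terminology concerning SPDEs and submanifolds. The theorem is stated and proved in Section \ref{sec-main}. Its special case $\calm = G = H = \bbr^m$ is the local form of Skorokhod's existence theorem for SDEs, which is quoted from the literature in \cite{BT}. To keep this note self-contained, we prove it in Appendix \ref{app-SDE}.

\section{Stochastic partial differential equations in embedded Hilbert spaces}\label{sec-SPDE}

In this section we recall the notions of solution and invariance from \cite{BT}. Let $G$, $H$, $L$ and $A = (A^j)_{j \in \bbn}$ be as in the introduction, where $\ell^2(H)$ is the space of square summable sequences in $H$. We write $\la \cdot,\cdot \ra$ for the inner product of $H$, and $|\cdot|$ for Euclidean norms. Stochastic bases satisfy the usual conditions. An \emph{$\bbr^{\infty}$-Wiener process} $W = (W^j)_{j \in \bbn}$ consists of independent standard Wiener processes on such a basis, and $\int \alpha \, dW$ stands for $\sum_j \int \alpha^j dW^j$.

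\begin{definition}
A \emph{local martingale solution} to (\ref{SPDE}) with \emph{lifetime} $\tau$ consists of a stochastic basis, an $\bbr^{\infty}$-Wiener process $W$, a stopping time $\tau > 0$ and a $G$-valued adapted process $Y$ such that almost surely, for all $t \in \bbr_+$, the function $s \mapsto \| L(Y_s) \|_H + \| A(Y_s) \|_{\ell^2(H)}^2$ is integrable on $[0,t \wedge \tau]$ and
\begin{align}\label{integral-form}
Y_{t \wedge \tau} = y_0 + \int_0^{t \wedge \tau} L(Y_s) ds + \int_0^{t \wedge \tau} A(Y_s) dW_s \quad \text{in $H$.}
\end{align}
\end{definition}

In particular, the stopped process $Y^{\tau}$ has continuous paths in $H$.

\begin{definition}
A set $\calm \subset G$ is \emph{locally invariant} for (\ref{SPDE}) if every $y_0 \in \calm$ is the starting point of a local martingale solution such that, almost surely, $Y^{\tau}$ never leaves $\calm$.
\end{definition}

We use It\^{o}'s formula only for continuous semimartingales in $\bbr^n$; see \cite[Sec.~IV.3]{Revuz-Yor}. If $dZ = \beta \, dt + \alpha \, dW$, where $Z$ takes its values in an open set $O \subset \bbr^n$, and if $F \in C^2(O;\bbr)$, then
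\begin{align}\label{Ito}
dF(Z) = \Big( DF(Z) \beta + \frac{1}{2} \sum_{j=1}^{\infty} D^2 F(Z)(\alpha^j,\alpha^j) \Big) dt + \sum_{j=1}^{\infty} DF(Z) \alpha^j \, dW^j.
\end{align}
For a bounded bilinear map $Q$ and square summable sequences $\alpha, \gamma$, the Cauchy-Schwarz inequality gives
\begin{align}\label{CS}
\sum_{j=1}^{\infty} \| Q(\alpha^j,\gamma^j) \| \leq \| Q \| \, \| \alpha \|_{\ell^2} \| \gamma \|_{\ell^2}.
\end{align}
Hence $\sum_j Q(\alpha^j,\alpha^j)$ converges absolutely and depends continuously on $(Q,\alpha)$.

\section{Finite dimensional submanifolds}\label{sec-manifolds}

In this section we recall the geometric notions which enter the theorem, and we record the one geometric fact needed for its proof.

\begin{definition}
A set $\calm \subset H$ is an $m$-dimensional \emph{$C^2$-submanifold} of $H$ if it is covered by the images of \emph{local parametrizations}. These are maps $\phi \in C^2(V;H)$, with $V \subset \bbr^m$ open, such that $\phi$ is a homeomorphism onto a relatively open subset of $\calm$ and $D\phi(x)$ is injective for all $x \in V$. If, in addition, $\calm \subset G$ and the norms of $G$ and $H$ induce the same topology on $\calm$, then $\calm$ is a \emph{$(G,H)$-submanifold of class $C^2$}.
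\end{definition}

For a local parametrization $\phi$ and $y = \phi(x)$, the \emph{tangent space} at $y$ is $T_y \calm := D\phi(x) \bbr^m$. The Moore-Penrose inverse
\begin{align*}
R(x) := \big( D\phi(x)^* D\phi(x) \big)^{-1} D\phi(x)^* : H \to \bbr^m
\end{align*}
depends continuously on $x$ in the operator norm, and $R(x) D\phi(x) = \Id$. Thus, on $T_y \calm$ it is the inverse of $D\phi(x)$.

Let $H^{\calm}$ be the space of all maps from $\calm$ to $H$, and let $\Gamma(T\calm)$ be the subspace of \emph{vector fields}, that is, of maps $B$ with $B(y) \in T_y \calm$ for all $y \in \calm$. The class of $B$ in the quotient $H^{\calm} / \Gamma(T\calm)$ is written $[B]_{\Gamma(T\calm)}$.

\begin{definition}\label{def-bracket}
For $B \in \Gamma(T\calm)$ we denote by $[B,B]_{\calm} \in H^{\calm} / \Gamma(T\calm)$ the class which is represented, on the image of each local parametrization $\phi$, by
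\begin{align*}
y = \phi(x) \mapsto D^2 \phi(x) \big( R(x) B(y), R(x) B(y) \big).
\end{align*}
A series of such classes is formed by summing these local representatives.
\end{definition}

\begin{lemma}\label{lemma-Taylor}
Let $\phi$ be a local parametrization, let $y = \phi(x)$ and $R = R(x)$, and let $h \in H$ be orthogonal to $D\phi(x) \bbr^m$. Then, as $v \to 0$ in $H$ with $y + v \in \calm$,
\begin{align}\label{Taylor}
\la h,v \ra = \frac{1}{2} \la h, D^2 \phi(x)(Rv,Rv) \ra + o(|Rv|^2).
\end{align}
\end{lemma}

\begin{proof}
As $\phi$ is a homeomorphism onto a neighborhood of $y$ in $\calm$, we have $y + v = \phi(x+u)$ with $u \to 0$. By Taylor's formula,
\begin{align*}
v = D\phi(x) u + \frac{1}{2} D^2 \phi(x)(u,u) + o(|u|^2).
\end{align*}
Applying $\la h,\cdot \ra$ gives $\la h,v \ra = \frac{1}{2} \la h, D^2 \phi(x)(u,u) \ra + o(|u|^2)$. Applying $R$ gives $Rv = u + o(|u|)$, so that we may replace $u$ by $Rv$.
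\end{proof}

\begin{remark}
The lemma also shows that $T_y \calm$ and $[B,B]_{\calm}$ are independent of the parametrization. Let $\psi$ be a second one with $\psi(\xi) = y$. For $u \in \bbr^m$ put $w := D\psi(\xi)u$ and $c := D^2 \psi(\xi)(u,u)$. Insert $v = \psi(\xi + su) - y = sw + \frac{1}{2} s^2 c + o(s^2)$ into (\ref{Taylor}), and compare the coefficients of $s$ and $s^2$. It follows that $w$ and $c - D^2 \phi(x)(Rw,Rw)$ are orthogonal to every such $h$, and hence belong to $D\phi(x) \bbr^m$.
\end{remark}

\section{The invariance theorem}\label{sec-main}

In this section we state and prove the theorem. Throughout, $\calm$ is an $m$-dimensional $(G,H)$-submanifold of class $C^2$.

\begin{theorem}[Bhaskaran and Tappe]\label{thm-main}
The following three statements are equivalent:
\begin{enumerate}
\item[(i)] $\calm$ is locally invariant for (\ref{SPDE}).

\item[(ii)] The coefficients satisfy
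\begin{align}\label{tang-A}
&A^j|_{\calm} \in \Gamma(T \calm), \quad j \in \bbn,
\\ \label{tang-L} &[ L|_{\calm} ]_{\Gamma(T \calm)} - \frac{1}{2} \sum_{j=1}^{\infty} [A^j|_{\calm}, A^j|_{\calm}]_{\calm} = [0]_{\Gamma(T \calm)}.
\end{align}

\item[(iii)] The maps $L|_{\calm} : (\calm,\| \cdot \|_H) \to H$ and $A|_{\calm} : (\calm,\| \cdot \|_H) \to \ell^2(H)$ are continuous, and every $y_0 \in \calm$ is the starting point of a local martingale solution to (\ref{SPDE}) such that $Y^{\tau}$ stays in $\calm$ and has continuous paths in $G$.
\end{enumerate}
\end{theorem}

Before giving the proof, we write (ii) in coordinates and recall the maximum principle. Since $G$ and $H$ induce the same topology on $\calm$, the continuity of $L|_{\calm}$ and $A|_{\calm}$ asserted in (iii) always holds, and every local parametrization $\phi$ is continuous as a map from $V$ to $G$. For $x \in V$ we set
\begin{align*}
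a^j(x) := R(x) A^j(\phi(x)), \qquad K(x) := L(\phi(x)) - \frac{1}{2} \sum_{j=1}^{\infty} D^2 \phi(x)(a^j(x),a^j(x)).
\end{align*}
The maps $a : V \to \ell^2(\bbr^m)$ and $K : V \to H$ are continuous, by the continuity of $R$ and by (\ref{CS}). In view of Definition \ref{def-bracket}, statement (ii) means that for every local parametrization
\begin{align}\label{tang-local}
A^j(y) \in T_y \calm \quad (j \in \bbn) \qquad \text{and} \qquad K(x) \in T_y \calm \qquad \text{whenever $y = \phi(x)$.}
\end{align}

By a \emph{polynomial} on $H$ we mean a function $g = F \circ P$, where $P : H \to \bbr^n$ is a bounded linear operator and $F$ is a real polynomial on $\bbr^n$. For such a function,
\begin{align*}
\call g(z) := Dg(z) L(z) + \frac{1}{2} \sum_{j=1}^{\infty} D^2 g(z)(A^j(z),A^j(z))
\end{align*}
is continuous in $z \in \calm$, again by (\ref{CS}).

\begin{lemma}[Maximum principle]\label{lemma-max}
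Let $\calm$ be locally invariant, and let $g$ be a polynomial such that $g|_{\calm}$ has a local maximum at $y \in \calm$. Then $\call g(y) \leq 0$.
\end{lemma}

\begin{proof}
Suppose that $\call g(y) > 0$. Choose $\delta > 0$ such that on $\{ z \in \calm : \| z - y \|_H \leq \delta \}$ we have $g \leq g(y)$ and $\call g > 0$, and $\sum_j |Dg \, A^j|^2$ is bounded. Let $Y$ be a solution which starts at $y$ and stays in $\calm$ up to its lifetime $\tau$, and put
\begin{align*}
\rho := 1 \wedge \tau \wedge \inf \{ t \in \bbr_+ : \| Y_{t \wedge \tau} - y \|_H \geq \delta \} > 0.
\end{align*}
Formula (\ref{Ito}) with $Z = P Y^{\rho}$ gives
\begin{align*}
\sum_{j=1}^{\infty} \int_0^{\rho} Dg(Y_s) A^j(Y_s) dW_s^j = g(Y_{\rho}) - g(y) - \int_0^{\rho} \call g(Y_s) ds < 0
\end{align*}
almost surely. This is impossible, because the left-hand side has mean zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
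(i) $\Rightarrow$ (ii): Let $\phi$ be any local parametrization, let $y = \phi(x)$ and $R = R(x)$, and let $h \in H$ be orthogonal to $T_y \calm$. Define a polynomial $g$ on $H$ by
\begin{align*}
g(y+v) := \la h,v \ra - \frac{1}{2} \la h, D^2 \phi(x)(Rv,Rv) \ra + \la h,v \ra^2 - |Rv|^2.
\end{align*}
Let $v \to 0$ with $y + v \in \calm$. By Lemma \ref{lemma-Taylor}, the first two terms add up to $o(|Rv|^2)$, and the third is $O(|Rv|^4)$. Hence $g \leq 0 = g(y)$ on a neighborhood of $y$ in $\calm$, and Lemma \ref{lemma-max} yields
\begin{align*}
\call g(y) = \la h, K(x) \ra + \sum_{j=1}^{\infty} \la h, A^j(y) \ra^2 - \sum_{j=1}^{\infty} |a^j(x)|^2 \leq 0.
\end{align*}
Replacing $h$ by $\lambda h$, we see that
\begin{align*}
\lambda \mapsto \lambda \la h, K(x) \ra + \lambda^2 \sum_{j=1}^{\infty} \la h, A^j(y) \ra^2
\end{align*}
is bounded above on $\bbr$. The coefficient of $\lambda^2$ is nonnegative, so both coefficients vanish. Thus $K(x)$ and all $A^j(y)$ lie in $(T_y \calm)^{\perp \perp} = T_y \calm$, which is (\ref{tang-local}).

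\noindent (ii) $\Rightarrow$ (iii): Let $y_0 = \phi(x_0)$ for a local parametrization $\phi : V \to \calm$, and define the continuous map $b(x) := R(x) K(x)$. By (\ref{tang-local}) we have $D\phi \, a^j = A^j \circ \phi$ and $D\phi \, b = K$ on $V$; that is,
\begin{align}\label{coefficients}
A^j \circ \phi = D\phi \, a^j, \qquad L \circ \phi = D\phi \, b + \frac{1}{2} \sum_{j=1}^{\infty} D^2 \phi (a^j,a^j).
\end{align}
Let $\chi : \bbr^m \to \bbr$ be continuous, with compact support in $V$, and equal to $1$ on a closed ball centered at $x_0$. By Proposition \ref{prop-Skorokhod}, the SDE
\begin{align*}
dX_t = (\chi b)(X_t) dt + (\chi a)(X_t) dW_t, \quad X_0 = x_0
\end{align*}
has a weak solution. Let $\tau > 0$ be the first time at which $X$ hits the boundary of the ball, and put $Y := \phi(X^{\tau})$. This process is adapted, takes its values in $\calm$ and has continuous paths in $G$. In particular, the paths of $L(Y)$ and $A(Y)$ are continuous, which gives the required integrability. Now apply (\ref{Ito}) to $Z = X^{\tau}$ and $F = \la e,\phi(\cdot) \ra$, where $e$ runs through a countable orthonormal basis of $H$. By (\ref{coefficients}), the result is (\ref{integral-form}).

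\noindent (iii) $\Rightarrow$ (i): This holds by the definition of local invariance.
\end{proof}

\begin{remark}
The proof uses $L$ and $A$ only through their restrictions to $\calm$, and $G$ only through the topology which it induces on $\calm$. Hence it also covers the version of the theorem stated in \cite[Sec.~2]{BT-note}, where $G$ is a Banach space and only $L|_{\calm}$ and $A|_{\calm}$ are assumed to be continuous.
\end{remark}

\appendix

\section{Weak solutions of finite dimensional equations}\label{app-SDE}

In this appendix we prove Skorokhod's existence theorem \cite{Skorokhod} for countably many Wiener processes. The result and the compactness method are classical, and no novelty is claimed. As in \cite{Hofmanova-Seidler, Ondrejat-Seidler}, no martingale representation theorem is used.

\begin{proposition}\label{prop-Skorokhod}
Let $b : \bbr^m \to \bbr^m$ and $a : \bbr^m \to \ell^2(\bbr^m)$ be continuous with compact support, and let $x_0 \in \bbr^m$. Then some stochastic basis carries an $\bbr^{\infty}$-Wiener process $W$ and a continuous adapted process $X$ such that
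\begin{align}\label{SDE}
X_t - x_0 - \int_0^t b(X_s) ds - \int_0^t a(X_s) dW_s = 0, \quad t \in \bbr_+.
\end{align}
\end{proposition}

\begin{proof}
Let $\bar{W}$ be an $\bbr^{\infty}$-Wiener process, write $s_n := \lfloor ns \rfloor / n$, and define the Euler approximations
\begin{align*}
X_t^n = x_0 + \int_0^t b(X_{s_n}^n) ds + \int_0^t a(X_{s_n}^n) d\bar{W}_s.
\end{align*}
Since $a$ and $b$ are bounded, the Burkholder-Davis-Gundy inequality provides a constant $C$, independent of $n$, such that
\begin{align}\label{moments}
\bbe |X_t^n - X_s^n|^4 \leq C |t-s|^2 \quad \text{whenever $|t-s| \leq 1$.}
\end{align}
By Kolmogorov's criterion (see \cite[Sec.~XIII.1]{Revuz-Yor}), continuous processes with a common starting point which satisfy (\ref{moments}) have tight laws. So, along a subsequence, $(X^n,\bar{W})$ converges in law to a pair $(X,W)$ in the Polish space $C(\bbr_+;\bbr^m) \times C(\bbr_+;\bbr)^{\bbn}$. For each $t$, the process $\bar{W}_{t + \cdot} - \bar{W}_t$ is independent of the pair $(X^n,\bar{W})$ stopped at $t$, and independence is preserved under convergence in law. Hence $W$ is an $\bbr^{\infty}$-Wiener process for the filtration generated by $(X,W)$ and, its paths being continuous, also for the usual augmentation of this filtration.

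It remains to verify (\ref{SDE}) for fixed $t$, since the left-hand side is continuous in $t$. Put $a_k := (a^1,\ldots,a^k,0,0,\ldots)$. By Dini's theorem, $a_k \to a$ uniformly. For a pair of paths $(\xi,w)$ let
\begin{align*}
\Delta_k(\xi,w) := \xi_t - x_0 - \int_0^t b(\xi_{s_k}) ds - \int_0^t a_k(\xi_{s_k}) dw_s.
\end{align*}
Both integrals are finite sums, so $\Delta_k$ is a continuous function of $(\xi,w)$. The Cauchy-Schwarz inequality and the It\^{o} isometry give
\begin{align*}
\bbe |\Delta_k(X^n,\bar{W})|^2 \leq 2 \int_0^t \bbe \Big[ t \, |b(X_{s_n}^n) - b(X_{s_k}^n)|^2 + \| a(X_{s_n}^n) - a_k(X_{s_k}^n) \|_{\ell^2}^2 \Big] ds.
\end{align*}
For $n \geq k$ we have $|s_n - s_k| \leq 1/k$, and hence $\bbe |X_{s_n}^n - X_{s_k}^n|^4 \leq C/k^2$. As $a$ and $b$ are bounded and uniformly continuous, and $a_k \to a$ uniformly, there are numbers $\epsilon_k \to 0$ such that the right-hand side is at most $\epsilon_k$ for all $n \geq k$. Since $|\Delta_k|^2$ is continuous and nonnegative, convergence in law yields $\bbe |\Delta_k(X,W)|^2 \leq \epsilon_k$. On the other hand, by dominated convergence and the It\^{o} isometry, $\Delta_k(X,W)$ converges in probability to the left-hand side of (\ref{SDE}) as $k \to \infty$. The latter therefore vanishes almost surely.
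\end{proof}

\end{document}
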